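\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Pathways and ultrafilters in the random real model\thanks{\textit{Keywords:}
\textsf{P}-points, strong \textsf{P}-points, Gruff ultrafilters, pathways, random
forcing. \textit{AMS Classification:} 03E05, 03E17, 03E35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dow and Guzm\'an that
\textsf{P}-points, strong \textsf{P}-points and Gruff ultrafilters exist after
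adding fewer than $\aleph_\omega$ random reals to a model of \CH. A counting
argument and the Borel--Cantelli lemma show that these models contain pathways,
from which the ultrafilters are built directly.
\end{abstract}

\section{Introduction}

Many of the ultrafilters that are useful in topology and combinatorics are easy
to construct under the Continuum Hypothesis (\CH) and hard to find without it.
The best known are the \textsf{P}-points, which Rudin \cite{Rudin} obtained from
\CH\ and which, by a theorem of Shelah, need not exist (see \cite{Wimmers}, and
\cite{CG} for another model). Two other examples are the strong
\textsf{P}-points of Laflamme \cite{Laflamme} and the Gruff ultrafilters of van
Douwen \cite{vanDouwen}. For each such class, one would like to know what happens
in the standard forcing extensions.

For the \emph{random models}, obtained by adding at least $\omega_2$ random reals
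to a model of \CH, this question has a long history. Kunen \cite{KunenPoints}
showed that they have no Ramsey ultrafilters. P.~E.~Cohen \cite{Cohen} introduced
\emph{pathways}, built a \textsf{P}-point from a pathway, and claimed that the
random models contain pathways. Fern\'andez-Bret\'on and Hru\v{s}\'ak \cite{FH}
followed the same plan for Gruff ultrafilters. Both constructions of ultrafilters
are correct, but both existence proofs for pathways have a gap (see \cite{CG} and
\cite{FB}). Dow \cite{Dow} recovered \textsf{P}-points for $\omega_2$ random
reals under the extra hypothesis $\square_{\omega_1}$. Finally, Dow and Guzm\'an
\cite{DG} obtained all three kinds of ultrafilters for fewer than $\aleph_\omega$
random reals, from \CH\ alone. They record the existence of pathways in the random
model as unknown, and work instead with \emph{multiple $\mathfrak d$-pathways}.
These are stationary families of elementary submodels that control projective
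relations, and they are obtained by moving names between the submodels with
automorphisms of the forcing.\footnote{A footnote in \cite{DG} announces a more
direct proof, due to Stepr\=ans, that these automorphisms exist. We have not seen
it. That step has no counterpart here.}

We prove the theorem of Dow and Guzm\'an by showing that Cohen's plan can be
carried out after all. A real in the extension is a Borel function of the random
bits along a sequence of coordinates. The joint distribution of finitely many
such reals depends only on the Borel functions and on how the sequences overlap.
Below $\aleph_\omega$, the sequences can be arranged in $\omega_1$ increasing
layers, each with only countably many overlaps. Each layer then gives rise to
only countably many distributions, so by Borel--Cantelli a single function
dominates all of its reals. The argument needs no elementary submodels,
automorphisms or projective sets. It also handles any number of random reals over
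$L$. We do not reprove the results of \cite{DG} on multiple
$\mathfrak d$-pathways themselves, or on Cohen forcing.

The paper is organized as follows. Sections \ref{notation} and \ref{prelim} fix
notation and the facts on random forcing that we use. Bounded pathways are
defined in Section \ref{pathways}. They are used to build a strong
\textsf{P}-point in Section \ref{strong} and a Gruff ultrafilter in Section
\ref{gruff}. Section \ref{overlaps} contains the counting argument, and Section
\ref{forcing} the construction of the pathway and the main theorem.

\section{Notation}\label{notation}

A family of sets is \emph{centered} if its finite intersections are infinite.
Ultrafilters are non-principal. A centered family of subsets of a countable set
that contains one member of each complementary pair is an ultrafilter. We write
$g\le^*f$ if $g(n)\le f(n)$ for all but finitely many $n$, and we say that $f$
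\emph{bounds} $A\subseteq\omega^\omega$ if $g\le^*f$ for all $g\in A$. We give
$\mathcal P(\omega)$ the topology of $2^\omega$. A subset of $\Q$ is
\emph{crowded} if it has no isolated points, and \emph{perfect} if it is
non-empty, crowded and closed in $\Q$.

Let $\varphi(n,m,x_1,\dots,x_k)$ be a formula of arithmetic with variables $x_i$
for elements of $\omega^\omega$, all of whose quantifiers range over $\omega$.
Define $\Psi(x_1,\dots,x_k)(n)$ as the least $m$ for which $\varphi$ holds, or
$0$ if there is none. The maps $\Psi:(\omega^\omega)^k\to\omega^\omega$
($k\in\omega$) obtained in this way are the \emph{arithmetical operations}. There
are countably many of them, they are Borel, and they are closed under
composition. A set $A\subseteq\omega^\omega$ is \emph{arithmetically closed} if
it is closed under all of them.

Subsets of $\omega$ or $\Q$ are coded by elements of $\omega^\omega$ in the usual
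recursive way. A compact $K\subseteq\mathcal P(\omega)$ is coded by
$\{(t,Y\cap t)\mid t\in\omega,\ Y\in K\}$, and a sequence of compact sets by the
sequence of their codes. We say that one of these objects \emph{belongs to} $A$
if its code does.

\section{Forcing preliminaries}\label{prelim}

For an infinite cardinal $\kappa$, let $\mu$ be the usual product measure on
$2^\kappa$ and $\B(\kappa)$ its measure algebra. Adding fewer than
$\aleph_\omega$ random reals means forcing with $\B(\omega_l)$ for some
$l\in\omega$. This forcing is ccc, and the extension has the form $V[r]$, where
$r\in2^\kappa$ is the generic function. We use two standard facts (see
\cite{KunenRandom}), in which Borel functions and Baire sets from $V$ are
reinterpreted in $V[r]$ through their codes.

\begin{enumerate}
\item[(R1)] Every element of $\omega^\omega$ in $V[r]$ equals $\Phi(r\circ e)$
for some $e:\omega\to\kappa$ in $V$ and some Borel
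$\Phi:2^\omega\to\omega^\omega$ coded in $V$.
\item[(R2)] $r$ avoids every null Baire subset of $2^\kappa$ coded in $V$.
\end{enumerate}

\section{Bounded pathways}\label{pathways}

\begin{definition}
A \emph{bounded pathway} is a $\subseteq$-increasing sequence
$\langle A_\alpha\mid\alpha<\omega_1\rangle$ with union $\omega^\omega$ such that
each $A_\alpha$ is arithmetically closed and is bounded by some
$f_\alpha\in\omega^\omega$.
\end{definition}

By increasing each $f_\alpha$ and passing to a subsequence, we may assume that
\[
f_\alpha(m)>m\text{ for all }m,\qquad\text{and}\qquad f_\alpha\in A_{\alpha+1}.
\]
We do so from now on. Cohen's definition of a pathway asks only that $A_\alpha$
be closed under joins and Turing reducibility and that it does not dominate
$A_{\alpha+1}$ (see \cite{Cohen} and \cite{BBD}). So every bounded pathway is a
pathway.

\section{A strong P-point from a bounded pathway}\label{strong}

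Let $\vec K=\langle K_n\mid n\in\omega\rangle$ be a sequence of compact subsets
of $\mathcal P(\omega)$ and $P=\langle P_n\mid n\in\omega\rangle$ a partition of
$\omega$ into finite intervals. Define
\[
\Delta(\vec K,P)=\{X\subseteq\omega\mid\forall n\ \exists Y\in K_n\
(X\cap P_n=Y\cap P_n)\}.
\]
This set is compact, and its code is arithmetical in $\vec K$ and $P$. If
$\vec K$ is constant with value $K$, then $K\subseteq\Delta(\vec K,P)$.

\begin{definition}
An ultrafilter $\U$ on $\omega$ is a \emph{strong \textsf{P}-point} if for each
sequence $\vec K$ of compact subsets of $\U$ there is an interval partition $P$
with $\Delta(\vec K,P)\subseteq\U$.
\end{definition}

Such a $\U$ is a \textsf{P}-point. Indeed, if $X_0\supseteq X_1\supseteq\cdots$
are in $\U$, take $K_n=\{X_n\}$. Then $\bigcup_n(X_n\cap P_n)$ is in $\U$ and is
almost contained in every $X_n$.

The construction below uses compactness in the manner of Canjar \cite{Canjar} and
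Laflamme \cite{Laflamme}, and maximal families of compact sets as in \cite{DG}.
Given $f\in\omega^\omega$ with $f(m)>m$ for all $m$, let $P^f$ consist of the
intervals $[p_n,p_{n+1})$, where $p_0=0$ and $p_{n+1}=f(p_n)$.

\begin{lemma}\label{diagonal}
Let $A$ be arithmetically closed and bounded by such an $f$, and let
$\mathcal F\subseteq\mathcal P(\omega)$ be centered. The union of the sets
$\Delta(\vec K,P^f)$, over all sequences $\vec K\in A$ of compact subsets of
$\mathcal F$, is centered.
\end{lemma}

\begin{proof}
Let $X_i\in\Delta(\vec K^i,P^f)$ for $i\le k$, where the $\vec K^i$ are such
sequences, possibly with repetitions. Let $h(m)$ be the least $t>m$ such that
\[
Y_0\cap\dots\cap Y_k\cap[m,t)\ne\emptyset\quad\text{for all $n\le m$ and all
$(Y_0,\dots,Y_k)\in K^0_n\times\dots\times K^k_n$.}
\]
There is such a $t$, since $\mathcal F$ is centered and these finitely many
products are compact. The condition involves only the sets $Y_i\cap t$, so $h$ is
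arithmetical in the $\vec K^i$, and $h\in A$. Thus for all large $n$ we have
$h(p_n)\le f(p_n)=p_{n+1}$. Since $n\le p_n$ and each $X_i$ agrees on
$[p_n,p_{n+1})$ with a member of $K^i_n$, the set $X_0\cap\dots\cap X_k$ meets
$[p_n,p_{n+1})$ for all these $n$.
\end{proof}

\begin{theorem}\label{thmstrong}
A bounded pathway yields a strong \textsf{P}-point.
\end{theorem}

\begin{proof}
We choose an increasing sequence
$\langle\mathcal K_\alpha\mid\alpha<\omega_1\rangle$ such that:
\begin{enumerate}
\item $\mathcal K_\alpha$ is maximal among the families of compact sets belonging
to $A_\alpha$ whose union is centered.
\item If $\vec K\in A_\alpha$ is a sequence of members of $\mathcal K_\alpha$,
then $\Delta(\vec K,P^{f_\alpha})\in\mathcal K_{\alpha+1}$.
\end{enumerate}
At zero and at limit stages, extend the union of the earlier families by Zorn's
Lemma. At stage $\alpha+1$, the sets required by (2) belong to $A_{\alpha+1}$,
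and their union is centered by Lemma \ref{diagonal}. This union contains
$\bigcup\mathcal K_\alpha$, because constant sequences are allowed. So we can add
these sets to $\mathcal K_\alpha$ and extend by Zorn's Lemma again.

The family $\U=\bigcup_{\alpha<\omega_1}\bigcup\mathcal K_\alpha$ is centered. If
$X\subseteq\omega$ belongs to $A_\alpha$, then $X$ or $\omega\setminus X$ can be
added to $\bigcup\mathcal K_\alpha$ keeping it centered, so $\{X\}$ or
$\{\omega\setminus X\}$ is in $\mathcal K_\alpha$. Hence $\U$ is an ultrafilter.
Given a sequence $\vec K$ of compact subsets of $\U$, take $\alpha$ with
$\vec K\in A_\alpha$. Every $K_n$ is in $\mathcal K_\alpha$ by maximality, so
$\Delta(\vec K,P^{f_\alpha})\subseteq\U$ by (2).
\end{proof}

\section{A Gruff ultrafilter from a bounded pathway}\label{gruff}

\begin{definition}
An ultrafilter on $\Q$ is \emph{Gruff} if each of its members contains a perfect
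member.
\end{definition}

Fix a recursive enumeration $\Q=\{q_n\mid n\in\omega\}$. For $X\subseteq\Q$ and
$f\in\omega^\omega$, let
\[
X(f)=\{x\in\Q\mid |x-q_n|\ge2^{-f(n)}\text{ whenever }q_n\notin X\}.
\]
This is a closed subset of $X$, and $X\subseteq Y$ implies $X(f)\subseteq Y(f)$.
This operation, part (2) of the next lemma and the recursion that follows are
adapted from \cite{FH} and \cite{FB}.

Call $C\subseteq\Q$ \emph{large} if it is crowded and unbounded above. Dense
subsets of a large set are large, and so are its relatively open subsets that are
unbounded above. For $A\subseteq\omega^\omega$, let $A^+$ be the family of all
subsets of $\Q$ that contain a large set belonging to $A$.

\begin{lemma}\label{shrink}
Let $A$ be arithmetically closed and $X\in A^+$.
\begin{enumerate}
\item If $Y\subseteq\Q$ belongs to $A$, then $X\cap Y\in A^+$ or
$X\setminus Y\in A^+$.
\item If $f$ bounds $A$, then $X(f)\in A^+$.
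\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is large and belongs to $A$.

(1) The set $X\setminus\overline{X\cap Y}$ belongs to $A$, is open in $X$ and is
disjoint from $Y$. If it is unbounded above, then $X\setminus Y\in A^+$.
Otherwise, let $m\in\omega$ be an upper bound for it. Then
$X\cap Y\cap(m,\infty)$ is dense in $X\cap(m,\infty)$, so $X\cap Y\in A^+$.

(2) We define $h\in\omega^\omega$ and finite sets
$\emptyset=F_0\subseteq F_1\subseteq\cdots\subseteq X$. Given $F_n$, let $h(n)$
be least such that $|x-q_n|>2^{-h(n)}$ for all $x\in F_n\setminus\{q_n\}$, and
put
\[
X_n=\{x\in X\mid|x-q_i|>2^{-h(i)}\text{ for all $i\le n$ with }q_i\notin X\}.
\]
This set is open in $X$ and $X\setminus X_n$ is bounded, so $X_n$ is large. It
contains $F_n$, by the choice of $h(n)$ and, for $n>0$, of $F_n$. Let $F_{n+1}$
be the first finite set, in a fixed recursive list, such that
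$F_n\subseteq F_{n+1}\subseteq X_n$, some point of $F_{n+1}$ exceeds $n$, and
each $x\in F_n$ is within $2^{-n}$ of a point of $F_{n+1}\setminus\{x\}$.

The set $C=\bigcup_nF_n$ is large, and $C\subseteq\bigcap_nX_n\subseteq X(h)$.
The construction is recursive in $X$, so $C$ and $h$ belong to $A$. As
$h\le^*f$, the set $X(h)\setminus X(f)$ is covered by finitely many bounded
intervals. Hence $C\cap(m,\infty)\subseteq X(f)$ for some $m\in\omega$.
\end{proof}

\begin{theorem}\label{thmgruff}
A bounded pathway yields a Gruff ultrafilter.
\end{theorem}

\begin{proof}
We choose an increasing sequence
$\langle\mathcal F_\alpha\mid\alpha<\omega_1\rangle$ such that:
\begin{enumerate}
\item $\mathcal F_\alpha$ is maximal among the families of subsets of $\Q$
belonging to $A_\alpha$ whose finite intersections are all in $A_\alpha^+$.
\item If $X\in\mathcal F_\alpha$, then $X(f_\alpha)\in\mathcal F_{\alpha+1}$.
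\end{enumerate}
At zero and at limit stages, apply Zorn's Lemma to the union of the earlier
families. At stage $\alpha+1$, the sets required by (2) belong to
$A_{\alpha+1}$. If $X_0,\dots,X_k\in\mathcal F_\alpha$ and $X$ is their
intersection, then $X(f_\alpha)\subseteq X_i(f_\alpha)\subseteq X_i$ for all $i$,
and $X(f_\alpha)\in A_\alpha^+\subseteq A_{\alpha+1}^+$ by Lemma
\ref{shrink}(2). So we can add these sets to $\mathcal F_\alpha$ and apply Zorn's
Lemma again.

If $Y\subseteq\Q$ belongs to $A_\alpha$, then $Y$ or $\Q\setminus Y$ is in
$\mathcal F_\alpha$. Otherwise, by maximality, there is a finite intersection $X$
of members of $\mathcal F_\alpha$ with neither $X\cap Y$ nor $X\setminus Y$ in
$A_\alpha^+$, contrary to Lemma \ref{shrink}(1). Therefore
$\U=\bigcup_{\alpha<\omega_1}\mathcal F_\alpha$ is an ultrafilter, and each of
its members contains a large set.

By (2), each member of $\U$ contains a closed set $Z\in\U$. Let $C$ be the union
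of the crowded subsets of $Z$. It is crowded, and it is closed because its
closure is also a crowded subset of $Z$. Since $Z\setminus C$ contains no large
set, it is not in $\U$. So the perfect set $C$ is in $\U$.
\end{proof}

\section{Combinatorics of countable sequences}\label{overlaps}

Let $S(\kappa)$ be the set of partial functions from $\omega$ to $\kappa$.

\begin{definition}
The \emph{overlap} of $d,e\in S(\kappa)$ is
\[
[d,e]=\{(i,j)\in\operatorname{dom}(d)\times\operatorname{dom}(e)\mid d(i)=e(j)\}.
\]
A set $E\subseteq S(\kappa)$ is \emph{thin} if $\{[d,e]\mid d,e\in E\}$ is
countable. We call $\kappa$ \emph{layered} if $S(\kappa)$ is the union of an
increasing $\omega_1$-sequence of thin sets.
\end{definition}

The inductive step below cuts two countable sets at the supremum of their
intersection and then injects them into a smaller cardinal. We take this device
from \cite{DG}, where it is applied to sets in two elementary submodels. It is
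closely related to the construction of cofinal Kurepa families on the $\omega_l$
(see \cite{Walks}).

\begin{proposition}[\CH]\label{layered}
For every $l\in\omega$, the cardinal $\omega_l$ is layered.
\end{proposition}

\begin{proof}
The case $l=0$ holds because $S(\omega)$ has size $\omega_1$ and countable sets
are thin. Suppose that $\langle E_\alpha\mid\alpha<\omega_1\rangle$ witnesses
that $\omega_l$ is layered. For each $\beta<\omega_{l+1}$, fix an injection
$h_\beta:\beta+1\to\omega_l$. If $e\in S(\omega_{l+1})$, then
$h_\beta\circ e\in S(\omega_l)$, with domain $\{i\mid e(i)\le\beta\}$. Let
\[
C_e=\{\sup a\mid a\subseteq\im(e)\}\subseteq\omega_{l+1}.
\]
This set is countable, since each of its elements is the supremum of an initial
segment of the countable well-ordered set $\im(e)$. It follows that the sets
\[
E'_\alpha=\{e\in S(\omega_{l+1})\mid h_\beta\circ e\in E_\alpha
\text{ for all }\beta\in C_e\}
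\]
increase and cover $S(\omega_{l+1})$. Given $d,e\in E'_\alpha$, let
$\beta=\sup(\im(d)\cap\im(e))$. All common values of $d$ and $e$ are at most
$\beta$, so
\[
[d,e]=[h_\beta\circ d,\ h_\beta\circ e].
\]
Since $\beta\in C_d\cap C_e$, this is the overlap of two members of $E_\alpha$.
Thus $E'_\alpha$ is thin.
\end{proof}

\section{Forcing bounded pathways}\label{forcing}

\begin{theorem}[\CH]\label{thmforcing}
If $\kappa$ is layered, then $\B(\kappa)$ forces that there is a bounded pathway.
\end{theorem}

\begin{proof}
In $V$, write $\kappa^\omega$ as the union of an increasing sequence
$\langle E_\alpha\mid\alpha<\omega_1\rangle$ of thin sets, and use \CH\ to list
the Borel functions from $2^\omega$ to $\omega^\omega$ as
$\langle\Phi_\xi\mid\xi<\omega_1\rangle$. Let $\mathcal R_\alpha$ be the set of
all maps $R:2^\kappa\to\omega^\omega$ of the form
\[
R(z)=\Psi\bigl(\Phi_{\xi_1}(z\circ e_1),\dots,\Phi_{\xi_k}(z\circ e_k)\bigr),
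\]
where $\Psi$ is an arithmetical operation, $\xi_1,\dots,\xi_k<\alpha$ and
$e_1,\dots,e_k\in E_\alpha$. In $V[r]$, define
\[
A_\alpha=\{R(r)\mid R\in\mathcal R_\alpha\}.
\]
These sets increase and are arithmetically closed, and they cover
$\omega^\omega$ by (R1). As $\omega_1$ is preserved, it remains to bound each
$A_\alpha$.

Work in $V$ and regard each $R\in\mathcal R_\alpha$ as a random variable on
$(2^\kappa,\mu)$. The coordinates of $z$ are independent fair bits, and
$z(e_s(i))$ and $z(e_t(j))$ are the same coordinate exactly when
$(i,j)\in[e_s,e_t]$. So the distribution of $(z\circ e_1,\dots,z\circ e_k)$ is
determined by the overlaps $[e_s,e_t]$ for $1\le s,t\le k$. The distribution of
$R$ is therefore determined by these overlaps, $\Psi$ and $\xi_1,\dots,\xi_k$.
Since $E_\alpha$ is thin, there are only countably many possibilities for these
data. Thus \emph{the members of $\mathcal R_\alpha$ have only countably many
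distributions}. List them as $\langle\nu_j\mid j\in\omega\rangle$, and choose
$f\in\omega^\omega$ such that
\[
\nu_j(\{x\in\omega^\omega\mid x(n)>f(n)\})\le2^{-n}\qquad\text{whenever }j\le n.
\]
By the Borel--Cantelli lemma, the Baire set $\{z\mid R(z)\not\le^*f\}$ is null
for each $R\in\mathcal R_\alpha$. By (R2), $R(r)\le^*f$. Hence $f$ bounds
$A_\alpha$.
\end{proof}

Combining Proposition \ref{layered} with Theorems \ref{thmforcing},
\ref{thmstrong} and \ref{thmgruff}, we obtain the theorem of Dow and Guzm\'an,
together with the existence of pathways.

\begin{theorem}[\CH]
For every $l\in\omega$, after forcing with $\B(\omega_l)$ there are a pathway, a
strong \textsf{P}-point (in particular, a \textsf{P}-point) and a Gruff
ultrafilter.
\end{theorem}

The bound $\aleph_\omega$ was used only in Proposition \ref{layered}, and it can
often be removed. A family $\mathcal C\subseteq[\kappa]^\omega$ is a
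\emph{cofinal Kurepa family} if every countable $a\subseteq\kappa$ is contained
in a member of $\mathcal C$ and $\{a\cap c\mid c\in\mathcal C\}$ is countable for
every such $a$. By a theorem of Todorcevic, in $L$ every infinite cardinal
carries one (see \cite{Walks} and \cite[Section 2]{Brian}).

\begin{corollary}[\CH]
If $\kappa$ carries a cofinal Kurepa family, then $\B(\kappa)$ forces that there
are a strong \textsf{P}-point and a Gruff ultrafilter. In particular, they exist
after adding any number of random reals to $L$.
\end{corollary}

\begin{proof}
It suffices to show that $\kappa$ is layered. Let $\mathcal C$ be the family, let
$\langle E_\alpha\mid\alpha<\omega_1\rangle$ witness that $\omega$ is layered,
and fix an injection $h_a:a\to\omega$ for each countable $a\subseteq\kappa$. For
$e\in S(\kappa)$, pick $c_e\in\mathcal C$ containing $\im(e)$. Put $e$ in
$E'_\alpha$ if $h_a\circ e\in E_\alpha$ for all $a$ in the countable set
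$\{c_e\cap c\mid c\in\mathcal C\}$. The sets $E'_\alpha$ increase and cover
$S(\kappa)$. They are thin because $[d,e]=[h_a\circ d,h_a\circ e]$ for
$a=c_d\cap c_e$.
\end{proof}

\section{Open Questions}

Relative to large cardinals, it is consistent that $\aleph_\omega$ carries no
cofinal Kurepa family (see \cite{Brian}). So our results do not settle the main
question of \cite{DG}.

\begin{problem}[Dow and Guzm\'an]
Assume \CH. Does $\B(\kappa)$ force the existence of a \textsf{P}-point for every
$\kappa$? What about strong \textsf{P}-points and Gruff ultrafilters?
\end{problem}

The first case to consider for the present method is the following.

\begin{problem}
Does \CH\ imply that $\B(\aleph_\omega)$ forces a bounded pathway, or at least a
pathway?
\end{problem}

\end{document}
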